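\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Qbarl}{\overline{\BQ}_\ell}
\newcommand{\kb}{{\overline{k}}}
\newcommand{\pH}[1]{{}^{p}\mathscr{H}^{#1}}
\newcommand{\ULA}{\mathrm{ULA}}
\newcommand{\uni}{\mathrm{uni}}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
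\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fil}{Fil}

\title{A criterion for spreading out perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which perverse sheaves spread out. Over a normal Noetherian base, a perverse sheaf on the generic fiber has a universally locally acyclic extension over a dense open set if and only if one Galois representation, built from its relative cohomology, is generically unramified. Moreover, every perverse sheaf is a quotient of a sheaf which spreads out, tensored with a Galois representation. No irreducibility is assumed, and the base need not be arithmetic. As an application, we prove the arithmetic Kashiwara conjecture of Esnault and Kerz over every trait of equal characteristic.
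\end{abstract}
\maketitle

\section*{Introduction}
Let $S$ be an integral Noetherian scheme with function field $k$, and let $X\to S$ be of finite type. A perverse sheaf on $X_k$ \emph{spreads out} if it is the generic fiber of a relatively perverse, universally locally acyclic (ULA) sheaf over a dense open subset of $S$. With finite coefficients this always happens. With $\ell$-adic coefficients it fails already for $X=S$, because a Galois representation can ramify along infinitely many divisors.

Zurbuchen \cite[Thm.~2.11]{Zur} proves that a \emph{geometrically irreducible} perverse sheaf spreads out when $S$ is \emph{of finite type over $\BZ[1/\ell]$}. Over a regular base, he obtains the same conclusion after an \'etale base change and a twist by a character \cite[Thm.~2.10]{Zur}. We treat arbitrary perverse sheaves, and find that the obstruction for $X=S$ is the only one (see Theorem \ref{extension}):

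\begin{theorem*}
Let $S$ be a normal integral Noetherian scheme over $\BZ[1/\ell]$ with infinite function field $k$. Let $X\to S$ be of finite type and let $M\in\Perv(X_k)$ be any perverse sheaf with coefficients in $\Qbarl$. There are a dense open subset $U\subseteq S$ and a Galois representation $\rho$, which is a finite direct sum of relative cohomology groups $H^i(Z_\kb,Z'_\kb;M)$ with $Z'\subseteq Z\subseteq X_k$, such that:
\begin{enumerate}
\item For every dense open $U'\subseteq U$, the sheaf $M$ extends to $\Perv^{\ULA}(X_{U'}/U')$ if and only if $\rho$ is unramified over $U'$.
\item There are $P\in\Perv^{\ULA}(X_U/U)$ and a surjection $P_k\otimes\rho\twoheadrightarrow M$.
\end{enumerate}
The set $U$ and the pairs $(Z,Z')$ depend only on the simple constituents of the reduction of $M_\kb$ modulo $\ell$.
\end{theorem*}

Stalks cannot replace relative cohomology in (1), and $M$ need not be a direct sum of sheaves of the form $P_k\otimes\rho$ (Remark \ref{example}). We also give a criterion for extending over all of $S$ (Theorem \ref{preliminary}) and a form of (2) for complexes (Corollary \ref{complexes}).

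Both extension theorems of \cite{Zur} follow in a stronger form. If $M_\kb$ has only scalar endomorphisms, then a twist of $M$ spreads out, and no \'etale base change is needed (Corollary \ref{twist}). Over an arithmetic base, $M$ itself spreads out whenever $\End(M_\kb)$ has no nonzero nilpotent elements. A geometrically semisimple $M$ over such a base spreads out if and only if the Galois representation $\End(M_\kb)$ is generically unramified (Corollary \ref{arithmetic}).

For lisse sheaves on smooth varieties there is earlier work. Over number fields, Liu and Zhu \cite[Prop.~4.1]{LZ} test generic unramifiedness on one stalk, and the geometrically irreducible case is \cite[Prop.~6.1]{Pet}, where it is attributed to Litt. See also \cite{Zoc} and \cite{Gat}. The construction of $P$ adapts an idea of Beilinson and Petrov, who embed any $p$-adic local system geometrically into a de Rham one \cite{Pet}. For perverse sheaves, Hansen and Scholze state the criterion of unramified nearby cycles over $\BZ_p$, and point out that higher-dimensional bases are more subtle \cite[Rem.~1.11]{HS}. Their theory of relative perversity is our main tool. The principle that the reduction modulo $\ell$ controls specialization comes from \cite[\S6.1]{BBD}.

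The argument runs as follows. Over the absolute integral closure of $S$, a sheaf extends as soon as its reduction modulo $\ell$ does. The inertia groups act on the fibers of this extension, and they are the only obstruction to descending it to $S$. Generically, they act through automorphisms of $M_\kb$. Beilinson's basic lemma provides a representation $\rho$ which detects these automorphisms.

\subsection*{Kashiwara's conjectures}
The extension over the absolute integral closure computes the nearby cycles along all traits at once. This yields the equicharacteristic case of the arithmetic Kashiwara conjecture \cite[Conj.~9.7]{EK}, in the formulation of \cite{Zur} (see Theorem \ref{kashiwara}):

\begin{theorem*}
Let $V$ be any strictly henselian discrete valuation ring which contains a field. Let $f\colon X\to Y$ be a proper morphism of finite type $V$-schemes, and let $M$ be a geometrically semisimple arithmetic perverse sheaf on the generic fiber of $X$.
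\begin{enumerate}
\item The graded pieces $\Gr_a\Psi^{\uni}(M)$ of the monodromy filtration are semisimple.
\item The spectral sequence
\[
E_1^{pq}=\pH{p+q}f_*\Gr_{-p}\Psi^{\uni}(M)\Rightarrow\pH{p+q}f_*\Psi^{\uni}(M)
\]
degenerates at $E_2$, and it induces the monodromy filtration on its abutment.
\end{enumerate}
\end{theorem*}

In \cite[Thm.~5.12]{Zur}, this is proved when $V$ is the strict henselization of a discrete valuation ring essentially of finite type over a field. That excludes rings such as $\overline{\BF}_p[[t]]$. Our proof does not use that theorem. The equicharacteristic conjecture for local systems is studied in \cite{Zoc}, which also explains, after Mochizuki, why an arithmeticity assumption is needed. Replacing an arbitrary trait by a curve over a finite field is in the spirit of Ito's proof of the monodromy-weight conjecture in equal characteristic \cite{Ito}.

In mixed characteristic we prove the same statement in any fixed family, outside finitely many residue characteristics (Theorem \ref{mixed}). We do not prove the full conjecture in mixed characteristic, which would imply the monodromy-weight conjecture \cite{EK}.

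\subsection*{Overview}
Section \ref{secspec} treats specialization over the absolute integral closure. Section \ref{secext} proves the extension theorem. In Section \ref{secmodels} we construct normal crossing models of the base, and in Section \ref{seckash} we use them to compare nearby cycles along different traits. The appendix contains the fiber functor and a lemma on monodromy filtrations.

\medskip
\begin{center}\textbf{Notations and conventions}\end{center}
\begin{itemize}
\item All schemes are qcqs, and the prime $\ell$ is invertible on them. An \emph{$S$-scheme} is separated and finitely presented over $S$. Sections \ref{secspec} and \ref{secext} remain valid without separatedness, since the inputs (H1)--(H4) below are Zariski local on $X$.
\item Coefficients lie in a finite extension $E/\BQ_\ell$, enlarged when necessary, with integers $\CO$, uniformizer $\lambda$ and residue field $\BF$. We use the pro-\'etale categories of \cite{BS}. Functors and reductions $K/\lambda^n$ are derived.
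\item For a field $k$ with algebraic closure $\kb$, we put $G_k=\Aut(\kb/k)$.
\item A \emph{lattice} in a perverse sheaf $M$ is an $\CO$-complex $M^\circ$ with $M^\circ[1/\ell]=M$ and $M^\circ/\lambda$ perverse. Lattices exist. The simple constituents of $M^\circ/\lambda$ are independent of the lattice and additive in exact sequences.
\item A \emph{pair} $(Z,Z')$ in $X$ is a locally closed $Z\subseteq X$ with a closed $Z'\subseteq Z$. We put $H^i(Z,Z';K)=H^i(Z,u_!u^*K)$, where $u\colon Z-Z'\to Z$.
\item A scheme is \emph{arithmetic} if it is of finite type over $\BZ[1/\ell]$. A perverse sheaf $M$ over a field $F$ is \emph{arithmetic} if, for some model of the scheme over a finitely generated subfield $k$, the isomorphism class of $M_{\overline F}$ has finite orbit under $\Aut(\overline F/k)$.
\end{itemize}
We use the following results, for an $S$-scheme $X$.
\begin{itemize}
\item[(H1)] \cite[Thm.~1.1]{HS}. If $S$ is Noetherian, then $D^b_c(X,\CO)$ has a $t$-structure, with heart $\Perv(X/S,\CO)$, for which restriction to each geometric fiber is perverse $t$-exact.
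\item[(H2)] \cite[Thm.~1.6]{HS}. A complex $K$ is ULA if, after any base change, the maps $K_x\to R\Gamma(X_{(x)}\times_{S_{(s)}}t,K)$ are isomorphisms. Here $x$ is a geometric point over $s$, and $t$ is a geometric point of $S_{(s)}$. This can be tested after a finite surjective base change, and for $\CO$-complexes modulo $\lambda$. It is preserved by proper pushforward.
\item[(H3)] \cite[Thm.~1.7, Prop.~1.8]{HS}. Take coefficients $\CO/\lambda^n$. Over a valuation ring with algebraically closed fraction field, every constructible complex of finite Tor-dimension on the generic fiber has a ULA extension. A ULA complex over a cofiltered limit of bases with affine transition maps descends to a ULA complex at a finite stage.
\item[(H4)] \cite[Thms.~1.9, 1.10, and the remark after Prop.~1.8]{HS}. Let $S$ be integral and take coefficients $\BF$, $\CO$ or $E$. ULA complexes have a relative perverse $t$-structure, and restriction to the generic fiber is exact and faithful on its heart $\Perv^{\ULA}(X/S)$. In particular, a ULA complex with perverse generic fiber has perverse fibers. If $S$ is normal, restriction is fully faithful on the heart, with image closed under subquotients. If $S$ is also Noetherian, every ULA $E$-complex comes from a ULA $\CO$-complex.
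\item[(D)] \cite[Thms.~1.9, 2.13]{Del77}. Let $S$ be Noetherian and integral, and fix finitely many constructible $\BF$-complexes on $S$-schemes. Over a dense open subset of $S$ they are ULA, and their direct images and internal Hom's are constructible and commute with every base change.
\end{itemize}

\section{Specialization}\label{secspec}
In this section we extend sheaves over the absolute integral closure of the base, and we define the action of inertia on the fibers of the extension.

\subsection{Potentially good complexes}
An integral scheme is \emph{absolutely integrally closed} (aic) if it is normal with algebraically closed function field. Its local rings are strictly henselian with algebraically closed residue fields, and its integral closed subschemes are again aic.

\begin{lemma}\label{aic}
Let $T$ be aic, let $X$ be a $T$-scheme, and let $j$ be the inclusion of the generic fiber.
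\begin{enumerate}
\item If $K$ is ULA with coefficients in $\CO/\lambda^n$ or $\CO$, then $K\xrightarrow{\sim}j_*j^*K$. Hence $j^*$ is fully faithful on such complexes.
\item A constructible $\CO$-complex $L$ on the generic fiber has a ULA extension if and only if $L/\lambda$ has one.
\end{enumerate}
\end{lemma}
\begin{proof}
The generic point of $T$ is a geometric point of each strict localization of $T$. So for finite coefficients, the stalks of $K\to j_*j^*K$ are among the maps in (H2). For $\CO$-coefficients both sides are derived complete, and we may reduce modulo $\lambda$.

For (2), suppose that $L/\lambda$ has a ULA extension. The complex $j_*L$ is derived complete. Its reduction $j_*(L/\lambda)$ is constructible and ULA by (1). Thus $j_*L$ is constructible and ULA. The converse is clear.
\end{proof}

\begin{definition}
Let $S$ be integral with function field $k$, and let $S^+$ be its normalization in $\kb$. Let $X$ be an $S$-scheme. For a complex $K$ on $X_\kb$ we put $K^+:=j_*K$, a complex on $X_{S^+}$. We write $K^+_s$ for its fiber at $s\in S^+$.

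With coefficients in $\CO/\lambda^n$ or $\CO$, we call $K$ \emph{potentially good over $S$} if $K^+$ is constructible and ULA. With coefficients in $E$, we ask that $K$ come from a potentially good $\CO$-complex. For complexes on $X_k$, these notions refer to the pullback to $X_\kb$.
\end{definition}

Potentially good complexes form a triangulated subcategory. With finite coefficients it is closed under direct summands. By Lemma \ref{aic} and (H4), a perverse sheaf $M$ is potentially good if and only if the reduction of one, or of every, lattice is. In that case $M^+_s$ is perverse, and $M^{\circ+}_s$ is a lattice in it.

For a finite set $\Sigma$ of simple perverse $\BF$-sheaves on $X_\kb$, let $\CP_\Sigma\subseteq\Perv(X_\kb)$ consist of those $M$ for which all constituents of $M^\circ/\lambda$ lie in $\Sigma$. This is a Serre subcategory, and every perverse sheaf lies in some $\CP_\Sigma$. For $s\in S^+$ we put $S_s:=\Spec\CO_{S^+,s}$.

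\begin{proposition}\label{specialization}
Let $S$ be Noetherian and integral. Fix $\Sigma$ and finitely many pairs $(Z,Z')$ in $X$. There is a dense open $U\subseteq S$ with the following properties, for all $s\in U^+$.
\begin{enumerate}
\item Every $M\in\CP_\Sigma$ is potentially good over $U$.
\item The functor $\CP_\Sigma\to\Perv(X_s)$, $M\mapsto M^+_s$, is exact and fully faithful.
\item For $M\in\CP_\Sigma$ and each of the given pairs, the restriction maps
\[
H^i(Z_\kb,Z'_\kb;M)\leftarrow H^i(Z_{S_s},Z'_{S_s};M^+)\rightarrow H^i(Z_s,Z'_s;M^+_s)
\]
are isomorphisms.
\end{enumerate}
\end{proposition}
\begin{proof}
The members of $\Sigma$ are defined over a finite extension of $k$. Pushing forward, we find a perverse $\BF$-sheaf $A$ on $X_k$ such that they are all direct summands of $A_\kb$. Extend $A$ to a constructible complex over a dense open $U$.

By (D), we can shrink $U$ so that $A$ is ULA, and so that the direct images to $U$ of $\mathcal{H}om(A,A)$ and of the complexes $u_!u^*A$ on $Z$ are lisse and commute with base change. We also arrange that $\mathcal{H}om(A,A)$ commutes with base change. Then $A^+$ is the pullback of $A$ by Lemma \ref{aic}. As $S_s$ is strictly henselian, the maps
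\[
\RHom(K,L)\leftarrow\RHom_{X_{S_s}}(K^+,L^+)\rightarrow\RHom(K_s^+,L_s^+)
\]
are isomorphisms for $K=L=A_\kb$. The same holds for the maps in (3).

These properties pass to direct summands and to extensions, hence to the reductions $M^\circ/\lambda$ for $M\in\CP_\Sigma$. Lemma \ref{aic} and the derived Nakayama lemma give them for $M^\circ$, and we invert $\ell$. Finally, the functor in (2) is the restriction of a triangulated functor and takes perverse values, so it is exact.
\end{proof}

\subsection{The action of inertia}
Let $S$ be normal, integral and Noetherian. The group $G_k$ acts on $S^+$. The \emph{inertia group} $I_s$ of $s\in S^+$ consists of the elements which fix $s$ and act trivially on its residue field. A representation of $G_k$ is \emph{unramified over $S$} if all $I_s$ act trivially, that is, if it factors through $\pi_1(S)$. It is \emph{generically unramified} if this holds over a dense open subset.

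Let $M\in\Perv(X_k)$ be potentially good. By functoriality of $j_*$, the sheaf $M^+$ is $G_k$-equivariant. Since $I_s$ acts trivially on $X_s$, we obtain a homomorphism
\[
r_s\colon I_s\to\Aut(M_s^+).
\]
It comes from an action on the lattice $M_s^{\circ+}$.

\begin{remark}\label{finitelevel}
Up to a universal homeomorphism, $S^+$ is the limit of the normalizations $S'$ of $S$ in finite Galois extensions $k'/k$. These are finite over $S$. Fix $n$. By (H3), for $k'$ large, $(M^\circ/\lambda^n)_{k'}$ has a ULA extension over $S'$. We regard this extension as an $\CO$-complex. By (H4), it is relatively perverse and the action of $\mathrm{Gal}(k'/k)$ extends to it. Its pullback to $S^+$ is $(M^\circ/\lambda^n)^+$, compatibly with the Galois actions. In particular, $r_s$ is continuous.
\end{remark}

\section{Extension Theorem}\label{secext}
We first show that the homomorphisms $r_s$ are the only obstruction to descending $M^+$. We then read them off from a single Galois representation. Unless stated otherwise, $S$ is normal, integral and Noetherian with function field $k$, and $X$ is an $S$-scheme.

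\subsection{Preliminary extension theorem}
\begin{theorem}\label{preliminary}
A perverse sheaf $M\in\Perv(X_k)$ extends to $\Perv^{\ULA}(X/S)$ if and only if it is potentially good over $S$ and $r_s$ is trivial for all $s\in S^+$. The extension is unique up to unique isomorphism.
\end{theorem}
\begin{proof}
Uniqueness is part of (H4). If $M$ extends, the extension has a ULA integral model by (H4). So $M^+$ is the pullback of the extension, with its tautological equivariant structure, and each $r_s$ is trivial.

Conversely, choose a lattice and put $A_n=M^\circ/\lambda^n$. The ring $\End(M_s^{\circ+})$ is torsion free, so $I_s$ acts trivially on $M_s^{\circ+}$ and hence on $A_{n,s}^+$.

Fix $n$. Let $A'$ be the extension of $A_{n,k'}$ over $S'$ from Remark \ref{finitelevel}. Put $\Gamma=\mathrm{Gal}(k'/k)$, and let $q\colon X_{S'}\to X$ be the projection. In the abelian category $\Perv(X/S,\CO)$ we define
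\[
C_n:=\ker\Big(q_*A'\xrightarrow{(\gamma-1)_\gamma}\bigoplus_{\gamma\in\Gamma}q_*A'\Big).
\]
By (H1), this kernel commutes with passage to geometric fibers. The fiber of $q_*A'$ at a geometric point of $S$ is the direct sum of the fibers of $A'$ at the lifts of that point to $S'$. The group $\Gamma$ permutes these lifts transitively. The stabilizer of a lift is the image of an inertia group $I_s$, so it acts trivially on the corresponding summand. The invariants therefore project isomorphically onto each summand. This shows that $q^*C_n\to A'$ is an isomorphism. Thus $C_n$ is ULA by (H2), and its generic fiber is $A_n$.

By (H4), the projections $A_{n+1}\to A_n$ and the exact sequences $0\to A_n\to A_{n+1}\to A_1\to0$ extend to a compatible system of exact sequences
\[
0\to C_n\xrightarrow{\lambda}C_{n+1}\to C_1\to0.
\]
Put $C=R\varprojlim C_n$. This complex is derived complete, and the limit of these sequences gives $C/\lambda\cong C_1$. So $C$ is constructible and ULA. The natural map $C_k\to R\varprojlim A_n=M^\circ$ is an isomorphism modulo $\lambda$, hence an isomorphism. By (H4), the complex $C[1/\ell]$ is the required extension.
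\end{proof}

\subsection{Perverse sheaves}
If $k$ is finite, then $S=\Spec k$ and there is nothing to extend. So we assume that $k$ is infinite. Fix $\Sigma$. Proposition \ref{fiberfunctor} gives finitely many pairs $(Z_a,Z_a')$ in $X_k$ and integers $i_a$ such that
\[
\omega(M):=\bigoplus_aH^{i_a}(Z_{a,\kb},Z'_{a,\kb};M)
\]
is exact and faithful on $\CP_\Sigma$. We spread out these pairs and choose $U$ as in Proposition \ref{specialization}. If $M$ is defined over $k$, then $\omega(M)$ is a continuous representation of $G_k$.

\begin{theorem}\label{extension}
Let $M\in\Perv(X_k)$ with $M_\kb\in\CP_\Sigma$, and put $\rho=\omega(M)$.
\begin{enumerate}
\item For $s\in U^+$, the action of $I_s$ on $\rho$ is the composite
\[
I_s\xrightarrow{r_s}\Aut(M_s^+)\cong\Aut(M_\kb)\overset{\omega}{\hookrightarrow}\mathrm{GL}(\rho).
\]
\item For a dense open $U'\subseteq U$, the sheaf $M$ extends to $\Perv^{\ULA}(X_{U'}/U')$ if and only if $\rho$ is unramified over $U'$.
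\item There are $P\in\Perv^{\ULA}(X_U/U)$ and a surjection $P_k\otimes\rho\twoheadrightarrow M$.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $I_s$ acts on $S_s$. The isomorphisms of Proposition \ref{specialization}(3) are $I_s$-equivariant and functorial on $\CP_\Sigma$. Since $I_s$ acts trivially on the pairs over $s$, it acts on their cohomology through $r_s$. Together with Proposition \ref{specialization}(2), this proves (1). As $\omega$ is faithful, $r_s$ is trivial if and only if $I_s$ acts trivially on $\rho$. So (2) follows from Theorem \ref{preliminary}.

For (3), put $B=\End(M_\kb)$. This is a continuous representation of $G_k$, and $\omega$ embeds it equivariantly into $\End(\rho)$. The evaluation $B\otimes M\to M$ is defined over $k$, because morphisms of perverse sheaves over $k$ are the Galois invariant morphisms over $\kb$. For a representation $\tau$, write $\Hom(\tau,M)=\tau^\vee\otimes M$. We define $P_k\in\Perv(X_k)$ as the kernel of
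\[
\Hom(\rho,M)\to\Hom(B\otimes\rho,M),\qquad\varphi\mapsto\big(b\otimes v\mapsto b\varphi(v)-\varphi(bv)\big).
\]
Then $P_\kb\in\CP_\Sigma$. By exactness of $\omega$,
\[
\omega(P_k)=\End_B(\rho),
\]
with $G_k$ acting by conjugation. By (1), each $I_s$ with $s\in U^+$ acts on $\rho$ through $B^\times$. It therefore acts trivially on $\End_B(\rho)$. By (2), the sheaf $P_k$ extends over $U$.

The functor $\omega$ sends the evaluation $P_k\otimes\rho\to M$ to the evaluation $\End_B(\rho)\otimes\rho\to\rho$. The latter is surjective, since $\End_B(\rho)$ contains the identity. As $\omega$ is exact and faithful, the former is surjective too.
\end{proof}

\begin{remark}
The proof of (1) applies to any pair, after shrinking $U$. Hence $M$ spreads out if and only if \emph{all} groups $H^i(Z_\kb,Z'_\kb;M)$ are generically unramified. It suffices to test any finite set of such groups on whose sum $\End(M_\kb)$ acts faithfully. If $M$ is lisse or geometrically semisimple, the stalks at finitely many closed points have this property.
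\end{remark}

\subsection{Consequences}
We keep the notation $\rho=\omega(M)$ and $B=\End(M_\kb)\subseteq\End(\rho)$. For a Galois stable lattice $\rho^\circ$, the group $1+\ell^2\End(\rho^\circ)$ is a torsion free pro-$\ell$ group. The finite representation $\rho^\circ/\ell^2$ is generically unramified. So after shrinking $U$, all inertia groups over $U$ act through this group.

\begin{corollary}\label{twist}
If $B$ consists of scalars, then there is a continuous character $\chi$ of $G_k$ such that $M\otimes\chi$ spreads out.
\end{corollary}
\begin{proof}
Put $n=\dim\rho$. The image of $\det\rho$ is the product of a finite group and a finitely generated free $\BZ_\ell$-module of principal units. After enlarging $E$, we can choose principal units which are $n$-th roots of a basis of this module. This gives a character $\chi$ for which $\det(\rho\otimes\chi)$ has finite order.

Replace $M$ by $M\otimes\chi$. By Theorem \ref{extension}(1), the inertia groups over $U$ act on $\rho$ by scalars, and these scalars are now roots of unity. After shrinking $U$ they lie in a torsion free group, so they are trivial.
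\end{proof}

\begin{corollary}\label{arithmetic}
Let $S$ be integral and arithmetic. Suppose that $G_k$ acts on the center of $B$ through a finite quotient. Then $M$ spreads out if and only if $B$ is generically unramified. In particular:
\begin{enumerate}
\item This criterion applies to every geometrically semisimple $M$.
\item If $G_k$ acts on $B$ through a finite quotient, for example if $B$ has no nonzero nilpotent elements, then $M$ spreads out.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $S$ is regular. If $M$ spreads out, then $\rho$ is generically unramified, and so is $B\subseteq\End(\rho)$.

Conversely, shrink $U$ so that $B$ is unramified and the inertia groups act through $1+\ell^2\End(\rho^\circ)$. By Zariski--Nagata purity, it suffices to show that $I_s$ acts trivially on $\rho$ when $s$ lies over a point of codimension one. This action factors through the quotient $\BZ_\ell(1)$ of $I_s$. Its image lies in $B$ by Theorem \ref{extension}(1). The image is central in $B$, because $I_s$ acts trivially on $B$ by conjugation.

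The residue field of the point below $s$ is finitely generated. So some element $h$ of the decomposition group acts trivially on the center of $B$ and has cyclotomic character $c\neq1$. For $g\in I_s$ we obtain
\[
\rho(g)=\rho(hgh^{-1})=\rho(g)^c.
\]
Since $\rho(g)$ lies in a torsion free pro-$\ell$ group, it is trivial.

For (1) and (2), note that a finite dimensional reduced algebra over $E$ is a product of division algebras. Applied to the center of a semisimple algebra, or to $B$ with coefficients in $\Qbarl$, this gives a finite product of finite extensions of the coefficient field. Such an algebra has finitely many automorphisms.
\end{proof}

\begin{corollary}\label{complexes}
Suppose that $k$ has finite virtual $\ell$-cohomological dimension, for instance that $k$ is finitely generated. Then $D^b_c(X_k)$ is generated, under shifts, cones and direct summands, by the perverse sheaves $P_k\otimes\rho$, where $P_k$ spreads out and $\rho$ is a Galois representation.
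\end{corollary}
\begin{proof}
It suffices to generate a perverse sheaf $M_0$. Theorem \ref{extension}(3) gives exact sequences $0\to M_{i+1}\to Q_i\to M_i\to0$ with $Q_i$ of the stated form. The cone of the composite connecting map $M_0\to M_n[n]$ is an iterated extension of shifts of the $Q_i$. The assumption on $k$ bounds the degrees of Ext groups between perverse sheaves on $X_k$ uniformly. So this map vanishes for large $n$, and $M_0[1]$ is a direct summand of its cone.
\end{proof}

\begin{remark}\label{example}
Let $S=\Spec\BZ[1/\ell]$, and let $p_1,p_2,\dots$ be distinct primes different from $\ell$. The Kummer class $\sum\ell^i[p_i]\in H^1(\BQ,\BZ_\ell(1))$ defines an extension $0\to E\to\tau\to E(-1)\to0$. The inertia group at each $p_i$ acts on $\tau$ unipotently and nontrivially.

Let $j\colon\mathbb{G}_m\to\BA^1_\BQ$ be the inclusion and $\delta$ the skyscraper sheaf at $0$. Let $M$ be the pushout of the injections $\delta\to j_!E[1]$ and $\delta\to\tau\otimes\delta$. Then $M$ is constant on $\mathbb{G}_m$ and has stalk $E(-1)$ at $0$. So all stalks of $M$ are generically unramified. However, $\omega(M)$ contains $\tau\otimes\omega(\delta)$, and $M$ does not spread out.

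Nor is $M$ a direct sum of sheaves $P_k\otimes\rho$ with $P_k$ spreading out. Indeed, $M_\kb\cong j_!E[1]\oplus\delta$ is a sum of two non-isomorphic indecomposable objects. So each $\rho$ would be a character, and almost all inertia groups would act semisimply on $\omega(M)$.
\end{remark}

\section{Models}\label{secmodels}
We construct bases over which a given sheaf is potentially good and degenerates only along a normal crossing divisor. Let $R$ be a finitely generated domain over $\BZ[1/\ell]$ with fraction field $k$. Let $X$ be an $R$-scheme, and let $M\in\Perv(X_k)$ be geometrically irreducible, with a lattice $M^\circ$.

\begin{definition}
A \emph{good model} for $M$ is an integral scheme $S$, dominant and of finite type over $R$, with function field $k'$ finite over $k$, such that:
\begin{itemize}
\item[(M1)] The scheme $S$ is smooth over $\BF_p$ or over $\BZ$, and it is equipped with a relative strict normal crossing divisor $D$. We put $U=S-D$.
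\item[(M2)] The sheaf $M_{k'}$ extends to $M_U\in\Perv^{\ULA}(X_U/U)$, and all geometric fibers of $M_U$ are irreducible.
\item[(M3)] The complex $(M^\circ/\ell^2)_{k'}$ has a ULA extension over $S$.
\end{itemize}
\end{definition}

\begin{proposition}\label{models}
There are an integer $m\geq1$, invertible in $k$, and finitely many good models with the following property. Let $W$ be a valuation ring with algebraically closed fraction field which contains $R[1/m]$. Then $\Spec W\to\Spec R$ lifts to a dominant morphism to one of these models.
\end{proposition}

The use of modifications of the base goes back to Orgogozo's work on nearby cycles \cite{Org}.

\begin{proof}
By Corollary \ref{arithmetic}, the sheaf $M$ extends over a dense open $U_0\subseteq\Spec R$. After shrinking $U_0$, all geometric fibers of the extension are irreducible \cite[Thm.~1.17]{Zur}. This is because intermediate extension commutes with base change generically, and the geometric monodromy group of a lisse sheaf in a smooth family with geometrically connected fibers is constant over a dense open set \cite[Thm.~8.18.2]{Kat}.

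Let $W_0$ be a valuation ring of $\kb$ containing $R$. By (H3), the complex $M^\circ/\ell^2$ has a ULA extension over $W_0$. It then has one over a finitely generated $R$-subalgebra $R'\subseteq W_0$. The Zariski--Riemann space of all such $W_0$ is quasi-compact. So there are finitely many such algebras $R'$ such that every $W_0$ contains one of them.

For each of these $R'$, apply de Jong's theorem \cite[Thm.~4.1]{dJ} over the prime field. It gives an alteration $S$ which is smooth over the prime field, and in which the complement of the preimage of $U_0$ is a strict normal crossing divisor. In characteristic $p$ we put $m=1$. In characteristic zero, we choose $m$ so that each alteration spreads out to a proper morphism $S\to\Spec R'[1/m]$ satisfying (M1), with $U$ the preimage of $U_0$. Conditions (M2) and (M3) hold by pullback.

Given $W$, embed $\kb$ into its fraction field. Then $W\cap\kb$ contains one of the algebras $R'$, and the valuative criterion of properness provides the lift.
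\end{proof}

\section{The Arithmetic Kashiwara Conjecture}\label{seckash}
We show that, on a good model, the nearby cycles along a trait depend only on the image of its closed point and on its orders of contact with $D$. We can then move the trait to a curve over a finite field, where the theory of weights applies.

In this section, $V$ is a strictly henselian discrete valuation ring with fraction field $F$. We write $\overline V$ for its normalization in $\overline F$, and $\tau_V\colon G_F\to\BZ_\ell(1)$ for the tame character. For a perverse sheaf $M$ on $X_F$, the nearby cycles $\Psi(M)$ are the special fiber of $j_*M_{\overline F}$ over $\overline V$. We denote by $\Psi^{\uni}(M)$ the largest direct summand on which $G_F$ acts unipotently, and by $N$ the logarithm of the action of a generator of $\BZ_\ell(1)$ on it.

\begin{definition}
Let $f\colon X\to Y$ be a proper morphism of finite type schemes over an algebraically closed field. Let $\Psi\in\Perv(X)$ have a nilpotent endomorphism $N$, with monodromy filtration $\Fil_\bullet$. We say that $(\Psi,N)$ \emph{has property} (K) if:
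\begin{itemize}
\item[(K1)] Each $\Gr_a\Psi$ is semisimple.
\item[(K2)] The spectral sequence $E_1^{pq}=\pH{p+q}f_*\Gr_{-p}\Psi\Rightarrow\pH{p+q}f_*\Psi$ degenerates at $E_2$.
\item[(K3)] The images of $\pH{i}f_*\Fil_a\Psi$ form the monodromy filtration of $\pH{i}f_*\Psi$.
\end{itemize}
\end{definition}

\subsection{Nearby cycles in families}
Fix a good model $S$ for a geometrically irreducible $M$, and replace $k$ by the function field of $S$. By (M3) and Lemma \ref{aic}, the sheaf $M$ is potentially good over $S$. Over $U^+$, the sheaf $M^+$ is the pullback of $M_U$.

Let $s\in S^+$, and let $t_1,\dots,t_r$ be local equations for the branches of $D$ through the image of $s$. The action on the $\ell$-power roots of the $t_i$ defines a homomorphism $\tau\colon I_s\to\BZ_\ell(1)^r$.

\begin{lemma}\label{nearby}\leavevmode
\begin{enumerate}
\item The map $\tau$ is surjective. The action $r_s$ factors through $\tau$ and takes values in $1+\ell^2\End(M_s^{\circ+})$.
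\item Let $\phi\colon\Spec V\to S$ map the generic point into $U$. Choose a lift $\overline\phi\colon\Spec\overline V\to S^+$, and suppose that it maps the closed point to $s$. Let $n_i$ be the valuation of $\phi^*t_i$. Then $\Psi(\phi^*M_U)$ is the base change of $M_s^+$ to the residue field of $\overline V$. An element $\sigma\in G_F$ acts on it as any $g\in I_s$ with
\[
\tau(g)=(n_1\tau_V(\sigma),\dots,n_r\tau_V(\sigma)).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By (M3), the group $I_s$ acts trivially on $M_s^{\circ+}/\ell^2$. So $r_s$ takes values in the pro-$\ell$ group $1+\ell^2\End(M_s^{\circ+})$.

Let $S^{\mathrm{sh}}$ be the strict henselization of $S$ at $s$. Then $I_s$ is the absolute Galois group of its function field. The group $\pi_1(S^{\mathrm{sh}}\times_SU)$ is the quotient of $I_s$ by the closed subgroup generated by the $I_{s'}$, where $s'\in U^+$ runs through the generizations of $s$. Such an $I_{s'}$ acts trivially on the aic scheme $T=\overline{\{s'\}}$, so it acts by automorphisms on $M^+|_{X_T}$. By (M2), this action is trivial on the generic fiber. By Lemma \ref{aic} it is trivial over $T$, and in particular at $s$. Hence $r_s$ factors through the maximal pro-$\ell$ quotient of $\pi_1(S^{\mathrm{sh}}\times_SU)$. By Abhyankar's lemma \cite[XIII, 5.3]{SGA1}, the map $\tau$ identifies this quotient with $\BZ_\ell(1)^r$. This proves (1).

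In (2), a lift exists because $S^+\to S$ is integral and surjective and $\overline V$ is aic. The complex $\overline\phi^*M^+$ is ULA over $\overline V$, with generic fiber $(\phi^*M_U)_{\overline F}$. By Lemma \ref{aic}, its special fiber is $\Psi(\phi^*M_U)$.

Since $S$ is normal, $G_k$ acts transitively on the lifts to $S^+$ of an $\overline F$-point of $S$. So for $\sigma\in G_F$ there is $g\in G_k$ with $\overline\phi\circ\sigma=g\circ\overline\phi$, first at the generic point and then on $\Spec\overline V$. As $\sigma$ acts trivially on the residue field of $\overline V$, we have $g\in I_s$. The actions of $\sigma$ and $g$ on $\overline\phi^*M^+$ agree on the generic fiber, where both come from the descent to $U$. They agree everywhere by Lemma \ref{aic}. Finally, the units of $V$ are $\ell$-divisible, which gives the formula for $\tau(g)$.
\end{proof}

\subsection{Geometrically irreducible perverse sheaves}
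\begin{theorem}\label{irreducible}
Let $S$ be a good model for $M$, and let $f\colon X\to Y$ be a proper morphism of $S$-schemes. Let $\phi\colon\Spec V\to S$ map the generic point into $U$. Then $G_F$ acts unipotently on $\Psi(\phi^*M_U)$, and $(\Psi(\phi^*M_U),N)$ has property \textup{(K)}.
\end{theorem}

We recall two results on weights over a finite field $\BF_q$. By Lafforgue's theorem \cite[Cor.~VII.8]{Laf}, a simple perverse sheaf becomes pure after a twist by a character of $G_{\BF_q}$. For Gabber's theorem \cite[Thm.~5.1.2]{BB}, let $C$ be a smooth curve with a rational point $0$, and let $X$ be a $C$-scheme. Let $L$ be a complex on $X_{C-0}$ which is pure of weight $w$, with $L[1]$ perverse. Then $\Gr_a\Psi^{\uni}(L)$ is pure of weight $w+a$.

\begin{proof}[Proof (Thm.~\ref{irreducible})]
Let $s$, $t_i$ and $n_i\geq1$ be as in Lemma \ref{nearby}. We shrink $S$ around the image of $s$ so that $D=V(t_1\cdots t_r)$ and $(t_1,\dots,t_r)\colon S\to\BA^r$ is smooth. Here $\BA^r$ is taken over $\BF_p$ or $\BZ$. Choose a generator $\zeta$ of $\BZ_\ell(1)$ and an element $g\in I_s$ with $\tau(g)=(n_1\zeta,\dots,n_r\zeta)$. By Lemmas \ref{nearby} and \ref{formal}, it suffices to prove the following statement for $z=s$:
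\begin{equation}\tag{$*_z$}
g\text{ acts unipotently on }M_z^+\text{, and }(M_z^+,\log g)\text{ has property (K).}
\end{equation}
This statement makes sense for every point $z$ of $T=\overline{\{s\}}$, because $g$ acts trivially on $T$. Note that all $t_i$ vanish on $T$.

\emph{Step 1. We prove $(*_z)$ for closed points $z\in T$.} The image of $z$ in $S$ has a finite residue field $\BF_q$. Pull back $S\to\BA^r$ along the map $\BA^1_{\BF_q}\to\BA^r$ given by $x\mapsto(x^{n_1},\dots,x^{n_r})$. The result is smooth over $\BA^1_{\BF_q}$, and $z$ defines a rational point on it over $x=0$. Slicing through this point, we obtain a smooth connected curve $C$ over $\BF_q$, a rational point $0\in C$ and a morphism $C\to S$. It maps $C-0$ into $U$ and has order of contact $n_i$ with $t_i=0$ at $0$.

Let $L$ be the pullback of $M_U$ to $X_{C-0}$. We lift the strict localization of $C$ at $0$ to $S^+$, and after conjugating by $G_k$ we may assume that the lift passes through $z$. By Lemma \ref{nearby}, we have $\Psi(L)=M_z^+$, and a generator of $\BZ_\ell(1)$ acts as $g$. As $g\equiv1$ modulo $\ell^2$, its logarithm converges. Frobenius conjugates $\log g$ to $q^{\pm1}\log g$. So $\log g$ is nilpotent and $g$ is unipotent.

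The complex $L[1]$ is perverse, and the generic fiber of $L$ is irreducible by (M2). After removing finitely many points from $C-0$, the sheaf $L[1]$ is therefore simple. After a twist, which does not affect $(*_z)$, we may assume that $L$ is pure of weight $0$. By Gabber's theorem, $\Gr_a\Psi(L)$ is pure of weight $a$. It is geometrically semisimple by \cite[5.3.8]{BBD}, which is (K1).

Proper pushforward preserves purity, and the perverse cohomology of a pure complex is pure \cite[5.1.14, 5.4.4]{BBD}. So the term of the spectral sequence with indices $(p,q)$ is pure of weight $q$. The differentials $d_e$ with $e\geq2$ change the weight and hence vanish, which is (K2). It follows that the filtration induced on $\pH{i}f_*\Psi(L)$ has its $a$-th graded piece pure of weight $i+a$. On the other hand,
\[
\pH{i}f_*\Psi(L)=\Psi\big(\pH{i+1}(f_*L)[-1]\big),
\]
and the complex in parentheses is pure of weight $i$. By Gabber's theorem on $Y$, the monodromy filtration has graded pieces of the same weights. The weight filtration is unique, which gives (K3).

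\emph{Step 2. We deduce $(*_s)$.} Let $Z\subseteq S$ be the reduced closure of the image of $s$. Then $Z$ is arithmetic and $T=Z^+$. The complex $M^+|_{X_T}$ is the ULA extension of $M_s^+$ over $T$. We apply Proposition \ref{specialization} over $Z$, with a set $\Sigma$ such that $M_s^+\in\CP_\Sigma$. For $z$ over a dense open subset of $Z$, we obtain an exact and fully faithful functor $\mathrm{sp}\colon\CP_\Sigma\to\Perv(X_z)$. By Lemma \ref{aic}, it sends $(M_s^+,g)$ to $(M_z^+,g)$.

We can choose $z$ closed. Then $g$ is unipotent on $M_s^+$ by Step 1 and faithfulness. By exactness, $\mathrm{sp}$ preserves the monodromy filtration. A monomorphism which splits after applying a fully faithful functor is split. So (K1) at $z$ implies (K1) at $s$.

Let $Q$ run through the finitely many subquotients $\Fil_a/\Fil_b$ of $M_s^+$. We apply Proposition \ref{specialization} also on $Y_Z$, with a finite set $\Sigma'$ such that all $\pH{i}f_*Q$ lie in $\CP_{\Sigma'}$. Choose the closed point $z$ over both open sets. Since $f$ is proper, $f_*(Q^+)$ is ULA. It therefore equals $(f_*Q)^+$, and its fiber at $z$ is $f_*\mathrm{sp}(Q)$. The sheaves $\pH{i}f_*Q$ specialize to perverse sheaves, so
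\[
\mathrm{sp}(\pH{i}f_*Q)=\pH{i}f_*\mathrm{sp}(Q).
\]
These identifications respect $N$ and the long exact sequences. Thus $\mathrm{sp}$ carries the spectral sequence at $s$, and both filtrations on its abutment, to those at $z$. An exact faithful functor detects the vanishing of differentials and the equality of subobjects. So (K2) and (K3) at $z$ imply them at $s$.
\end{proof}

\subsection{Arithmetic Kashiwara conjecture}
We need one more result from \cite[Thm.~1.9, Cor.~1.13]{Zur}. If $M$ is an arithmetic perverse sheaf over a field $F$, then each simple constituent of $M_{\overline F}$ has a model over a finitely generated subfield of $\overline F$.

\begin{theorem}\label{kashiwara}
Suppose that $V$ contains a field. Let $f\colon X\to Y$ be a proper morphism of $V$-schemes, and let $M\in\Perv(X_F)$ be geometrically semisimple and arithmetic. Then $(\Psi^{\uni}(M),N)$ has property \textup{(K)}.
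\end{theorem}

\begin{theorem}\label{mixed}
Let $R$ be a finitely generated domain over $\BZ[1/\ell]$ whose fraction field $k$ has characteristic zero. Let $f\colon X\to Y$ be a proper morphism of $R$-schemes, and let $M\in\Perv(X_k)$ be geometrically semisimple. There is an integer $m\geq1$ such that $(\Psi^{\uni}(M_F),N)$ has property \textup{(K)} for every strictly henselian discrete valuation ring $V\supseteq R[1/m]$.
\end{theorem}

\begin{proof}[Proof (Thms.~\ref{kashiwara} and \ref{mixed})]
Let $V'$ be the normalization of $V$ in a finite extension of $F$. By the Krull--Akizuki theorem, it is again a strictly henselian discrete valuation ring. Passing to $V'$ does not change $\Psi(M)$. The unipotent part for $V$ is a direct summand of the unipotent part for $V'$, and the operators $N$ agree up to a nonzero scalar. By Lemma \ref{formal}, we may therefore replace $V$ by $V'$ at any point.

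In Theorem \ref{kashiwara}, we may then choose a finitely generated subring $R\subseteq V$ over $\BZ[1/\ell]$, with fraction field $k$, such that $f$ descends to a proper morphism over $R$ and the distinct simple constituents of $M_{\overline F}$ descend to geometrically irreducible sheaves $M_1,\dots,M_n$ on $X_k$. In Theorem \ref{mixed}, we reach the same situation by replacing $R$ with its normalization in a finite extension of $k$ which does not depend on $V$.

Let $m$ be the product of the integers attached to $M_1,\dots,M_n$ by Proposition \ref{models}. In Theorem \ref{kashiwara}, the integer $m$ is a nonzero element of the prime field, so it is invertible in $V$. In Theorem \ref{mixed} this is assumed. Hence $\Spec\overline V$ maps dominantly to a good model for each $M_a$. The models are of finite type, so after a finite extension these maps factor through $\Spec V$. By Theorem \ref{irreducible}, the group $G_F$ acts unipotently on $\Psi(M_{a,F})$, and $(\Psi(M_{a,F}),N)$ has property (K).

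Put $\rho_a=\Hom(M_{a,\overline F},M_{\overline F})$. By geometric semisimplicity, evaluation gives an isomorphism $\bigoplus_aM_{a,F}\otimes\rho_a\cong M_F$. After a further finite extension, $G_F$ acts on each $\rho_a$ through $\BZ_\ell(1)$. Let $\rho_a^{\uni}$ be the unipotent part of $\rho_a$. Then
\[
\Psi^{\uni}(M_F)=\bigoplus_a\Psi(M_{a,F})\otimes\rho_a^{\uni},
\]
with monodromy operator $N\otimes1+1\otimes N$. We conclude by Lemma \ref{formal}.
\end{proof}

\section{Appendix}
\subsection{A fiber functor}
The following is a form of Beilinson's basic lemma \cite[Lem.~3.3]{Bei}. Compare \cite{dCM} for general flags, and \cite[Thm.~6.12]{Zur} for a similar functor. We need a version which is defined over $k$ and uniform on $\CP_\Sigma$.

\begin{proposition}\label{fiberfunctor}
Let $k$ be an infinite field, $X$ a $k$-scheme, and $\Sigma$ a finite set of simple perverse $\BF$-sheaves on $X_\kb$. There are finitely many pairs $(Z_a,Z_a')$ in $X$ and integers $i_a$ such that $M\mapsto\bigoplus_aH^{i_a}(Z_{a,\kb},Z'_{a,\kb};M)$ is exact and faithful on $\CP_\Sigma$.
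\end{proposition}
\begin{proof}
By summing over a finite affine cover, we may assume that $X$ is closed in $\BA^n$. All cohomology below is taken over $\kb$. Let $j\colon X\to\BP^n$ be the inclusion. It is affine and quasi-finite, so $j_*$ preserves perversity.

Let $A$ be a perverse $\BF$-sheaf on $X_\kb$. The universal hyperplane is smooth over $\BP^n$. Applying (D) to its projection to the dual projective space, we find that for a general hyperplane $H\subseteq\BP^n$, the complex $A|_{X\cap H}[-1]$ is perverse and $(j_*A)|_H=j_*(A|_{X\cap H})$. The second property gives
\[
H^i(X,X\cap H;A)=H^i_c(\BP^n-H,j_*A).
\]
By Artin's vanishing theorem, the left side vanishes for $i>0$ and the right side for $i<0$.

Since $k$ is infinite, we can cut successively by general $k$-rational hyperplanes. We obtain a flag $X=X_0\supseteq\dots\supseteq X_{n+1}=\emptyset$ such that $H^i(X_d,X_{d+1};A)=0$ for all $A\in\Sigma$ and $i\neq-d$. We can also arrange that, if $A\in\Sigma$ has support of dimension $d$, then $A|_{X_d}$ is nonzero with finite support disjoint from $X_{d+1}$. In that case $H^{-d}(X_d,X_{d+1};A)\neq0$.

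For $M\in\CP_\Sigma$, the perfect complex $R\Gamma(X_d,X_{d+1};M^\circ)$ has reduction concentrated in degree $-d$. It is therefore a free module placed in that degree. Its rank is the sum of the corresponding dimensions for the constituents of $M^\circ/\lambda$. So $\bigoplus_dH^{-d}(X_d,X_{d+1};-)$ is exact on $\CP_\Sigma$ and kills no nonzero object. Hence it is faithful.
\end{proof}

\subsection{Monodromy filtration}
\begin{lemma}\label{formal}
Property \textup{(K)} is preserved by finite direct sums, by direct summands, by multiplying $N$ with a nonzero scalar, and by extension of the algebraically closed base field. If $(\Psi,N)$ has property \textup{(K)} and $N'$ is a nilpotent operator on a finite dimensional vector space $J$, then $(\Psi\otimes J,N\otimes1+1\otimes N')$ has property \textup{(K)}.
\end{lemma}
\begin{proof}
The first three assertions follow from the functoriality of the monodromy filtration and of the spectral sequence. Extension of an algebraically closed base field is $t$-exact, commutes with $f_*$, and preserves simple perverse sheaves. This gives the fourth.

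In any $E$-linear abelian category, the monodromy filtration of $\Psi\otimes J$ is the tensor product filtration. Indeed, the primitive decomposition writes $\Gr\Psi$ as a direct sum of objects tensored with irreducible representations of $\mathfrak{sl}_2$. The defining property of the monodromy filtration for $\Gr\Psi\otimes\Gr J$ thus reduces to the case of vector spaces \cite[1.6.9]{Del80}.

Choose a splitting of the filtration on $J$. Then the filtered object $\Psi\otimes J$ is a direct sum of copies of $\Psi$ with shifted filtrations. This proves (K1) and (K2). It also shows that the filtration induced on $\pH{i}f_*\Psi\otimes J$ is the tensor product of the induced filtration on $\pH{i}f_*\Psi$ with the filtration on $J$. By (K3) for $\Psi$ and the previous paragraph, this is the monodromy filtration.
\end{proof}

\end{document}
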